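\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title{Hilbert's tenth problem in one unknown\\ for Euler's totient function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study equations in a single unknown $n$ which involve Euler's totient
function $\phi$. We prove that, for some absolute constant $K$, no algorithm
decides whether a given polynomial relation
$P(\phi(n+1),\dots,\phi(n+K))=0$ holds for some positive integer $n$. The
same is true for the sum of divisors function. We also prove that no
algorithm decides the solvability of equations formed from $n$ and $1$ by
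addition, subtraction and $\phi$ alone. All results are unconditional.

\medskip
{\noindent\bf 2020 Mathematics Subject Classification:} 11A25, 11U05, 11N36, 03D35
\end{abstract}

\section{Introduction}

Several old problems on Euler's totient function $\phi$ ask whether a simple
equation has solutions. Lehmer \cite{Leh} asked in 1932 whether
$k\phi(n)=n-1$ can hold with $k\ge 2$. Schinzel \cite{Sch} studied
$\phi(n)=\phi(n+k)$ in 1958. Ford \cite{Ford} showed that this equation has
infinitely many solutions for some even $k\le 3570$, but the cases $k=1$ and
$k=2$ are open. A question of Erd\H os and Graham leads to the equation
$\phi(n)+\phi(n+\phi(n))=n$ (see \cite{Ste}). Some families can be solved
completely. For instance, after work of Faye and Luca \cite{FL}, Chen and
Tian \cite{CT} found all solutions of $\phi(x^m-y^m)=x^n-y^n$. Each such
result depends on special features of its equation, and it is natural to ask
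whether there is a general method.

We answer this question for two classes of equations in \emph{one} positive
integer unknown $n$. The first is
\begin{equation}\label{eq1}
P\big(\phi(n+1),\dots,\phi(n+K)\big)=0,
\end{equation}
where $P$ is a polynomial with integer coefficients. The second is
\begin{equation}\label{eq2}
F(n)=0,
\end{equation}
where $F$ is a \emph{$\phi$-term}. By this we mean an expression formed from
variables and the constant $1$ by addition, subtraction and $\phi$. Thus a
$\phi$-term may be multiplied by a fixed integer, but not by another
$\phi$-term. We put $\phi(0)=0$ and $\phi(-m)=\phi(m)$. For fixed $k$, the
first three equations above are all of type \eqref{eq2}.

Davis, Putnam and Robinson \cite{DPR} and Matiyasevich \cite{Mat} proved that
no algorithm decides the solvability of polynomial equations in integers. The
number of unknowns, ranging over the nonnegative integers, was later reduced
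to thirteen \cite{MR} and to nine (see \cite{Jones}). In one unknown the
polynomial problem is trivial. Richardson \cite{Ric} obtained undecidability
in one real variable for expressions containing the sine function. Bateman,
Jockusch and Woods \cite{BJW} defined multiplication from addition and
primality under Dickson's conjecture. Recently, Karimov, Nieuwveld and
Ouaknine \cite{KNO} proved that the first-order theory of the ordered natural
numbers becomes undecidable when certain number-theoretic functions are
added. The last two results concern sentences with arbitrary quantifiers,
rather than the solvability of an equation.

Our main results are as follows. Here $\Z^+$ is the set of positive integers.

\begin{theorem}\label{thm1}
There is an absolute constant $K$ with the following property. For every
recursively enumerable set $\mathcal A\subseteq\Z^+$ there is a polynomial
$P\in\Z[a,y_1,\dots,y_K]$ such that, for $a\in\Z^+$, the equation
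$$P\big(a,\phi(n+1),\dots,\phi(n+K)\big)=0$$
has no solution $n\in\Z^+$ if $a\notin\mathcal A$, and has
$\gg_a x/(\log x)^K$ solutions $n\le x$, for all large $x$, if
$a\in\mathcal A$.
\end{theorem}

\begin{theorem}\label{thm2}
For every recursively enumerable set $\mathcal A\subseteq\Z^+$ there is a
$\phi$-term $F(a,n)$ such that, for $a\in\Z^+$, the equation $F(a,n)=0$ has
no solution $n\in\Z^+$ if $a\notin\mathcal A$, and has infinitely many if
$a\in\mathcal A$.
\end{theorem}

Taking $\mathcal A$ to be nonrecursive, we obtain the following.

\begin{corollary}
For each of the classes \eqref{eq1} and \eqref{eq2}, there is no algorithm
which decides whether a given equation has a solution, and none which decides
whether it has infinitely many. The least solution of a solvable equation is
not bounded by any computable function of the equation.
\end{corollary}

These results do not settle any of the particular open problems mentioned
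above. The equations of Lehmer and Schinzel have one unknown, no products and
no nested occurrences of $\phi$, and we do not know whether that class is
decidable. Theorems \ref{thm1}, \ref{thm2} and \ref{thm5} show that
undecidability appears as soon as one allows products, or nesting, or systems
in several unknowns.

\section{Generalization and Reduction to One Unknown}

Theorem \ref{thm1} uses only the values of $\phi$ at products of two primes.
It is the case $g(X)=X-1$ of the following result.

\begin{theorem}\label{thm3}
Let $g\in\Z[X]$ be nonconstant with $g(0)\ne0$. Let $f:\Z^+\to\Z$ satisfy
$f(pq)=g(p)g(q)$ for all distinct primes $p,q$. Then Theorem \ref{thm1} holds
with $f$ in place of $\phi$, and with $K$ depending only on the degree of $g$.
\end{theorem}

This applies also to the divisor sums $\sigma_j$ and the Jordan totients
$J_j$ $(j\ge1)$, and to Dedekind's function $\psi$.

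Theorem \ref{thm2} rests on two statements. The first says that one integer
can store two arbitrary integers in such a way that both are recovered
without multiplication. The second says that $\phi$ can replace
multiplication if many unknowns are available.

\begin{theorem}\label{thm4}
There are $\phi$-terms $S(n)$ and $T(n)$ such that, for every $(x,y)\in\Z^2$,
there is $n\in\Z^+$ with $S(n)=x$ and $T(n)=y$. Moreover, $n$ can be chosen
so that all arguments of $\phi$ in $S(n)$ and $T(n)$ are positive.
\end{theorem}

\begin{theorem}\label{thm5}
For every recursively enumerable set $\mathcal A\subseteq\Z^+$ there is a
finite system of linear equations with integer coefficients in
$$a,\quad x_1,\dots,x_t,\quad \phi(x_1),\dots,\phi(x_t)$$
which, for $a\in\Z^+$, is solvable in integers $x_1,\dots,x_t$ if and only if
$a\in\mathcal A$.
\end{theorem}

Let us deduce Theorem \ref{thm2}. Put $S_i(n)=S(T^{i-1}(n))$, where $T^j$ is
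the $j$-th iterate of $T$. Given $(x_1,\dots,x_t)\in\Z^t$ and any
$n_{t+1}\in\Z^+$, choose $n_t,\dots,n_1\in\Z^+$ in turn so that $S(n_i)=x_i$
and $T(n_i)=n_{i+1}$. Then $S_i(n_1)=x_i$ for all $i$, and different values
of $n_{t+1}$ give different values of $n_1$. Write the system in Theorem
\ref{thm5} as $B_j(a,x_1,\dots,x_t)=0$ $(1\le j\le J)$, and put
$$F(a,n)=\sum_{j=1}^J\Big(\phi\big(4B_j(a,S_1(n),\dots,S_t(n))+1\big)-1\Big).$$
For an integer $B$ we have $\phi(4B+1)\ge1$, with equality if and only if
$B=0$. So $F(a,n)=0$ if and only if $(S_1(n),\dots,S_t(n))$ solves the
system. Theorem \ref{thm2} follows.

In the solutions that we construct, $\phi$ is applied only to positive
integers. Hence Theorem \ref{thm2} remains true if this is required of every
solution.

Theorem \ref{thm5} is proved in Section \ref{sec3}. Section \ref{sec4}
contains the further results on primes that we need. Theorem \ref{thm3} is
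proved in Section \ref{sec5} and Theorem \ref{thm4} in Section \ref{sec6}.
Both proofs combine the Maynard--Tao sieve with the theorem of Green, Tao and
Ziegler on linear equations in primes. The former was applied to totient
equations by Ford \cite{Ford}, and results of the latter kind were applied to
Hilbert's tenth problem by Koymans and Pagano \cite{KP}. The device of
attaching prescribed multipliers to an admissible tuple comes from
\cite{GGPY}. Throughout, $\ell$ denotes a prime.

\section{Linear equations in several unknowns}\label{sec3}

We use two known results.

\begin{lemma}[\cite{DPR,Mat,MR}]\label{mrdp}
There is an absolute constant $s$ such that, for every recursively enumerable
set $\mathcal A\subseteq\Z^+$, there is $E\in\Z[a,x_1,\dots,x_s]$ with
$$\mathcal A=\{a\in\Z^+ : E(a,x_1,\dots,x_s)=0
\text{ for some } x_1,\dots,x_s\in\Z\}.$$
\end{lemma}

By a \emph{form} we mean a polynomial of degree one with integer
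coefficients. For forms $\psi_1,\dots,\psi_t$ in $d$ variables, put
$$\beta_\ell=\Big(1-\frac1\ell\Big)^{-t}\frac1{\ell^d}
\big|\{\mathbf x\bmod\ell:\ \ell\nmid\psi_1(\mathbf x)\cdots\psi_t(\mathbf x)\}\big|.$$
Let $\Lambda$ be the von Mangoldt function.

\begin{lemma}[\cite{GT,GT2,GTZ}]\label{gtz}
Fix $d,t,L$. Let $\psi_1,\dots,\psi_t$ be forms whose linear coefficients are
at most $L$, and whose constant terms are at most $LN$, in absolute value.
Let $\mathcal K\subseteq[-LN,LN]^d$ be a convex set on which they are
positive. If their linear parts are pairwise nonproportional, then, uniformly
as $N\to\infty$,
\begin{equation}\label{asym}
\sum_{\mathbf x\in\mathcal K\cap\Z^d}\prod_{i=1}^t\Lambda(\psi_i(\mathbf x))
=\operatorname{vol}(\mathcal K)\prod_\ell\beta_\ell+o(N^d).
\end{equation}
In particular, suppose that the forms are fixed, that their linear
coefficients are nonnegative, and that their product has no fixed prime
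divisor. Then for every large $N$ they are simultaneously prime at some
integer point of $[N,2N]^d$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm5}]
Consider the equations
\begin{equation}\label{sq}
\phi(p)=p-1,\qquad \phi(y)=y-p,\qquad \phi(y)=4v+2
\end{equation}
in integers $p,y,v$. The first says that $p$ is prime, and then the second
gives $y>0$. By the third, $y$ is $4$, $q^j$ or $2q^j$, where
$q\equiv3\pmod4$ is prime and $j\ge1$. The corresponding values of
$y-\phi(y)$ are $2$, $q^{j-1}$ and $q^{j-1}(q+1)$, and the last of these is
divisible by $4$. Hence \eqref{sq} implies $y=p^2$. Conversely, if
$p\equiv3\pmod4$ is prime, then \eqref{sq} holds with $y=p^2$ and some $v$.

Let $(\epsilon_0,\epsilon_1,\epsilon_2)=(1,-2,1)$. Given integers $x,z$,
consider the system which consists of \eqref{sq} for nine triples
$(p_{ij},y_{ij},v_{ij})$ $(0\le i,j\le2)$, together with
$$p_{ij}=b_j+i(u+12jx),\qquad \sum_{i,j}\epsilon_i\epsilon_jy_{ij}=576z,$$
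where $b_0,b_1,b_2,u$ are further unknowns. If it is solvable, then
$$576z=\sum_j\epsilon_j\sum_i\epsilon_ip_{ij}^2
=2\sum_j\epsilon_j(u+12jx)^2=576x^2.$$
Conversely, let $z=x^2$. Put $b_j=12b_j'-1$ and $u=12u'$, so that
$$p_{ij}=12(b_j'+iu'+ijx)-1.$$
These nine forms in $b_0',b_1',b_2',u'$ have pairwise nonproportional linear
parts. Their values are coprime to $6$. For $\ell\ge5$ and fixed $u'$, they
are coprime to $\ell$ provided that each $b_j'$ avoids at most three classes
modulo $\ell$. By Lemma \ref{gtz} they can be made simultaneously prime.
These primes are $\equiv3\pmod 4$, so the system is solvable.

Thus $z=x^2$ is expressed by a system of the required type. Since
$2xy=(x+y)^2-x^2-y^2$, so is $z=xy$. We now introduce one new unknown for
each product needed to evaluate the polynomial $E$ of Lemma \ref{mrdp}. This
proves Theorem \ref{thm5}.
\end{proof}

\section{Preliminary Lemmas}\label{sec4}

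Distinct forms $L_1(x),\dots,L_k(x)$ in one variable with positive leading
coefficients are \emph{admissible} if their product has no fixed prime
divisor. Their singular series is $\mathfrak S=\prod_\ell\beta_\ell>0$.

\begin{lemma}[Maynard \cite{May}]\label{may}
For every $m\ge2$ there are $k=k(m)$, $\rho=\rho(m)>0$ and $c=c(m)>0$ with
the following property. If $L_1,\dots,L_k$ are admissible and $N$ is large in
terms of them, then there are at least $c\,\mathfrak S N/(\log N)^k$ integers
$x\in[N/2,N)$ for which at least $m$ of the $L_i(x)$ are prime and
$L_1(x)\cdots L_k(x)$ has no prime factor less than $N^\rho$.
\end{lemma}

\begin{proof}
This is obtained in the proof of \cite[Theorem 3.1]{May}. Apply
\cite[Proposition 6.1]{May} to all integers and all primes, with $B=1$ and
$\theta=1/3$. Since the forms are fixed, its hypothesis holds for large $N$,
with absolute implied constants, by the Bombieri--Vinogradov theorem. For $k$
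large in terms of $m$, and $\rho$ small in terms of $k$, parts (1), (2) and
(4) of that proposition give weights $w_x\ge0$ with
$$\sum_{N/2\le x<N}\Big(|\{i:L_i(x)\text{ is prime}\}|-m
-k\sum_{i=1}^k\sum_{\substack{\ell\mid L_i(x)\\ \ell<N^\rho}}1\Big)w_x
\gg_m\mathfrak S N(\log N)^k.$$
A summand is positive only if $x$ is of the required kind. In that case the
upper bound for $w_x$ in the same proposition shows that the summand is
$O_m((\log N)^{2k})$.
\end{proof}

Fix a smooth function $\chi$ supported on $[-1,1]$ with $\chi(0)=1$, and let
$c_\chi=\int_0^1\chi'(t)^2\,dt$. For $\gamma>0$, put
$$\Lambda^\sharp(n)=\frac{\gamma\log N}{c_\chi}
\bigg(\sum_{b\mid n}\mu(b)\chi\Big(\frac{\log b}{\gamma\log N}\Big)\bigg)^2.$$

\begin{lemma}[{\cite[Theorem D.3]{GT}}]\label{gy}
In Lemma \ref{gtz}, replace the condition that the linear parts be
nonproportional by the condition that no two of the forms are proportional
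modulo any prime $\ell>L$. If $\gamma$ is small in terms of $t$, then
\eqref{asym} holds with $\Lambda^\sharp$ in place of $\Lambda$.
\end{lemma}

Here $\gamma$ need not depend on $L$, because its smallness is used only for
the lattice point error $O(N^{d-1+4t\gamma}(\log N)^t)$.

Let $N'$ tend to infinity through primes. We say that
$\nu:\Z/N'\Z\to[0,\infty)$ satisfies the \emph{$D$-linear forms condition} if
$\prod_i\nu(\psi_i(\mathbf x))$ has mean value $1+o(1)$, uniformly over all
systems of at most $D$ forms in at most $D$ variables whose linear parts are
pairwise nonproportional and have coefficients at most $D$ in absolute value.
We write $\|\cdot\|_{U^b}$ for the Gowers norms on $\Z/N'\Z$. The next lemma
is the generalized von Neumann theorem \cite[Proposition 7.1 and Appendix
C]{GT}. See \cite[Section 3]{BST} for a statement which assumes only the
linear forms condition.

\begin{lemma}\label{gvn}
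Let $\psi_1,\dots,\psi_t$ be fixed forms with pairwise nonproportional linear
parts. There are $b$ and $D$ with the following property. Suppose that $\nu$
satisfies the $D$-linear forms condition, that $f_1,\dots,f_t$ are real
functions on $\Z/N'\Z$ with $|f_i|\ll\nu$, and that
$\min_i\|f_i\|_{U^b}=o(1)$. Then $\prod_if_i(\psi_i(\mathbf x))$ has mean
value $o(1)$.
\end{lemma}

We use these lemmas to impose further primality conditions on two variables,
each of which is confined to a set produced by Lemma \ref{may}. The argument
is the transference method of \cite{GT}; compare \cite{BST}. Let
$W=\prod_{\ell\le w}\ell$. We call forms $L_i(x)=Wa_ix+b_i$ $(1\le i\le k)$
an \emph{$(M,w)$-family} if
$$1\le a_i\le M,\qquad b_i\ge1,\qquad \gcd(b_i,W)=1,$$
and no prime $\ell>w$ divides $a_ib_j-a_jb_i$ for $i\ne j$. We call a set
$A\subseteq\{1,\dots,N\}$ \emph{$(\rho,\delta)$-large} for this family if
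$L_1(x)\cdots L_k(x)$ has no prime factor less than $N^\rho$ for any
$x\in A$, and
$$|A|\ge\delta\Big(\frac W{\phi(W)}\Big)^k\frac N{(\log N)^k}.$$

\begin{lemma}\label{trans}
Let $k,M\in\Z^+$ and $\rho,\delta>0$. Let $\lambda_1,\dots,\lambda_J$ be
pairwise nonproportional homogeneous forms in $x,y$ with positive
coefficients. Let $w$ be large in terms of these data. Take two
$(M,w)$-families of $k$ forms, and positive integers $g_1,\dots,g_J$ coprime
to $W$. Let $N$ be large in terms of all the above. If $A$ and $B$ are
$(\rho,\delta)$-large for the first and the second family respectively, then
there are at least $N^{3/2}$ pairs $(x,y)\in A\times B$ for which all the
numbers $W\lambda_j(x,y)+g_j$ are prime.
\end{lemma}

\begin{proof}
Suppose not. Then there is a sequence of counterexamples with $w\to\infty$,
in which $N$ may be taken as large as we please in terms of $w$, the families
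and the $g_j$. We work along this sequence. Implied constants do not depend
on $w$ or $N$.

Take $b,D$ from Lemma \ref{gvn} for the system
$x,y,\lambda_1,\dots,\lambda_J$. We may assume that $D\ge2^b$. Fix
$\gamma<\min(\rho,1/2)$ so that Lemma \ref{gy} applies to at most $kD$ forms.
Let $C=\max_j\lambda_j(1,1)$, choose a prime $N'\in[CN,2CN]$, and identify
$\Z/N'\Z$ with $\{1,\dots,N'\}$. Put $\tau=\phi(W)/W$, and denote the two
families by $(L_i)$ and $(L_i')$. Let $\nu$ be the arithmetic mean of the
$J+3$ functions
$$1,\qquad \prod_{i=1}^k\tau\Lambda^\sharp(L_i(x)),\qquad
\prod_{i=1}^k\tau\Lambda^\sharp(L_i'(x)),\qquad
\tau\Lambda^\sharp(Wx+g_j)\quad(1\le j\le J).$$
Put $f_A=(\tau\log N)^k1_A$ and $f_B=(\tau\log N)^k1_B$. Let
$f_j(x)=\tau\log(Wx+g_j)$ if $Wx+g_j$ is a prime greater than $N^\gamma$, and
let $f_j(x)=0$ otherwise. If $n$ has no prime factor up to $N^\gamma$, then
$\Lambda^\sharp(n)=c_\chi^{-1}\gamma\log N$. Hence $1$, $f_A$, $f_B$ and all
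$f_j$ are $\ll\nu$.

We claim that $\nu$ satisfies the $D$-linear forms condition. Let
$\psi_1,\dots,\psi_t$ be a system in $d$ variables as in that condition. Cut
$[1,N']^d$ into $O(1)$ convex pieces, on each of which every $\psi_i$ is
reduced modulo $N'$ by subtracting a fixed multiple of $N'$. Expand
$\prod_i\nu(\psi_i)$. Each term is a product of $t'\le kD$ factors
$\tau\Lambda^\sharp(\theta)$, where each form $\theta$ is congruent to a
constant unit modulo $W$. So $\beta_\ell=(1-1/\ell)^{-t'}$ for $\ell\le w$.

Now let $\ell>w$. Each $\theta$ is nonconstant modulo $\ell$. Two of these
forms which come from different $\psi_i$ have independent linear parts modulo
$\ell$. Two which come from the same $\psi_i$ have no common zero modulo
$\ell$, by the definition of a family. So $\beta_\ell=1+O(\ell^{-2})$, and
$$\tau^{t'}\prod_\ell\beta_\ell=1+O(1/w).$$
Since $N$ is as large as we please, Lemma \ref{gy} proves the claim.

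The same computation, with Lemma \ref{gtz} in place of Lemma \ref{gy}, shows
that each $f_j$ satisfies the $D$-linear forms condition. Here proper prime
powers and primes up to $N^\gamma$ contribute a negligible amount. Expanding
the definition of the Gowers norm, we get $\|f_j-1\|_{U^b}=o(1)$. By Lemma
\ref{gvn} we may replace $f_1,\dots,f_J$ by $1$, one at a time, to obtain
$$\sum_{x,y}f_A(x)f_B(y)\prod_{j=1}^Jf_j(\lambda_j(x,y))
=\sum_{x,y}f_A(x)f_B(y)+o(N^2)\ge(\delta^2+o(1))N^2.$$
On $A\times B$ we have $1\le\lambda_j(x,y)\le N'$, so no reduction modulo
$N'$ takes place. Each summand on the left is $O((\log N)^{2k+J})$. Hence
more than $N^{3/2}$ of them are nonzero, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec5}

By Lemma \ref{may} we can arrange that $n+h=r_hp_h$, with prescribed primes
$r_h$ and with $p_h$ prime for $m$ values of $h$. We cannot choose which
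values of $h$ these are. We therefore take the $r_h$ to be values of a
polynomial, as in a Reed--Solomon code \cite{RS}, and store a solution of the
equation $E=0$ in its coefficients.

Let $s$ and $E$ be as in Lemma \ref{mrdp}. Put
$$d=\deg g,\qquad v=2s+3,\qquad m=3dv+1,\qquad k=k(m),$$
$$\mathcal H=\{i\cdot k!:1\le i\le k\},\qquad K=k\cdot k!.$$
Let $G(X,Y)=Y^dg(X/Y)$. The coefficients of $X^d$ and $Y^d$ in $G$ are both
nonzero. Let
$$R(X)=1+X+c_2X^2+\cdots+c_vX^v.$$
For each $I\subseteq\mathcal H$ with $|I|=m$, consider the equations
\begin{equation}\label{sys}
y_hR(h)^d=g(R(h))\,G(z+h,R(h))\qquad(h\in I)
\end{equation}
in the variables $\mathbf y=(y_1,\dots,y_K)$, $z$ and
$\mathbf c=(c_2,\dots,c_v)$. If $n+h=R(h)p$, where $R(h)$ and $p$ are
distinct primes, then the equation with index $h$ holds with $y_h=f(n+h)$ and
$z=n$.

\subsection{Construction of the polynomial}

\begin{lemma}\label{fin}
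The quotient $\mathcal B$ of $\Q[\mathbf y,z,\mathbf c]$ by the equations
\eqref{sys} is integral over the image of $\Q[\mathbf y]$.
\end{lemma}

\begin{proof}
It suffices to prove this for $\mathcal B/\mathfrak p$, where $\mathfrak p$
is one of the finitely many minimal primes of $\mathcal B$. Indeed, the
product of the monic polynomials so obtained for an element takes a nilpotent
value at that element, so a power of the product vanishes there. By
\cite[Corollary 5.22]{AM}, it suffices to show that $z,c_2,\dots,c_v$ lie in
every valuation ring of the fraction field of $\mathcal B/\mathfrak p$ which
contains $\Q$ and all $y_h$. Write the valuation multiplicatively as
$|\cdot|$. The residue field has characteristic zero, so the elements of $I$
are distinct in it.

Let $\lambda$ be one of the $c_j$ with $|\lambda|$ maximal, and suppose that
$|\lambda|>1$. The reduction $R_0$ of $R/\lambda$ is nonzero and divisible by
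$X^2$, so it is nonconstant. Let $h\in I$ satisfy $R_0(h)\ne0$. Such $h$
exist because $m>v$. Then $|R(h)|=|\lambda|$ and $|g(R(h))|=|\lambda|^d$, so
\eqref{sys} gives
\begin{equation}\label{small}
|G(z+h,R(h))|\le1.
\end{equation}
If $|z|>|\lambda|$, the left side would be $|z|^d>1$. Hence $z/\lambda$ has a
reduction $z_0$. Dividing by $\lambda^d$ in \eqref{small} and reducing, we
get $G(z_0,R_0(h))=0$. Thus the polynomial $R_0(X)G(z_0,R_0(X))$ vanishes at
every point of $I$. But it is nonzero, since $G(z_0,Y)$ has degree $d$ in
$Y$, and its degree is at most $(d+1)v<m$. This contradiction shows that
$|c_j|\le1$ for all $j$.

The reduction of $R$ is now defined. It is nonconstant, since its coefficient
of $X$ is $1$. As $m>dv$, there is $h\in I$ with $|g(R(h))|=1$. For this $h$
we again have \eqref{small}, and hence $|z|\le1$.
\end{proof}

\begin{lemma}\label{rat}
There is $D\in\Z^+$ such that, for every $I$, every complex solution of
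\eqref{sys} with $\mathbf y\in\Z^K$ satisfies $Dc_j\in\Z$ $(2\le j\le v)$.
\end{lemma}

\begin{proof}
By Lemma \ref{fin}, each of $z,c_2,\dots,c_v$ satisfies a fixed monic
equation with coefficients in $\Q[\mathbf y]$. Let $D$ be a common
denominator for all these equations and all $I$. For a solution with
$\mathbf y\in\Z^K$, the number $z$ is then algebraic and the $Dc_j$ are
algebraic integers. It remains to prove that $R\in\Q[X]$.

Let $H(X)=g(R(X))G(z+X,R(X))$, and let $\iota$ be an automorphism of
$\overline\Q$. By \eqref{sys}, the polynomial $H(R^\iota)^d-H^\iota R^d$
vanishes on $I$. Its degree is at most $3dv<m$, so it is zero. Hence the
rational function
$$\Phi=\frac H{R^d}=g(R)\,g\Big(\frac{z+X}R\Big)$$
is fixed by every $\iota$.

Write $(z+X)/R=A/R_1$ in lowest terms, with $R_1(0)=1$. Then
$R=(1+\eta X)R_1$ for some $\eta$, possibly zero, and
$$\Phi=\frac{g(R)\,G(A,R_1)}{R_1^d}.$$
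Modulo $R_1$, the numerator is a nonzero constant times $A^d$, so this
fraction is in lowest terms. Since $R_1(0)=1$, it follows that $R_1^d$, and
hence $R_1$, is fixed by every $\iota$. So $R_1\in\Q[X]$. Comparing
coefficients of $X$ gives $\eta+R_1'(0)=1$. Thus $\eta\in\Q$ and $R\in\Q[X]$.
\end{proof}

Choose $e\in\Z^+$ with $2^e>D$, and add to \eqref{sys} the equations
\begin{equation}\label{data}
E(a,c_2,\dots,c_{s+1})=0,\qquad c_{s+j}=c_j^e\quad(2\le j\le s+1).
\end{equation}
They do not involve $c_{v-1}$ or $c_v$. Intersect the ideal of
$\Q[a,\mathbf y,z,\mathbf c]$ generated by \eqref{sys} and \eqref{data} with
$\Q[a,\mathbf y]$. Let $P_{I,1},P_{I,2},\dots$ be finitely many generators of
the intersection, chosen to have integer coefficients. We define
$$P(a,\mathbf y)=\prod_{\substack{I\subseteq\mathcal H\\|I|=m}}\
\sum_iP_{I,i}(a,\mathbf y)^2.$$

\subsection{The case $a\notin\mathcal A$}

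Suppose that $P(a,\mathbf y)=0$ for some $\mathbf y\in\Z^K$. Then there is
$I$ such that all the $P_{I,i}$ vanish at $(a,\mathbf y)$. By Lemma
\ref{fin}, the ring defined by \eqref{sys} and \eqref{data} is an integral
extension of $\Q[a,\mathbf y]/(P_{I,1},P_{I,2},\dots)$. By the lying-over
theorem \cite[Theorem 5.10]{AM}, the point $(a,\mathbf y)$ extends to a
complex solution of \eqref{sys} and \eqref{data}. By Lemma \ref{rat}, both
$Dc_j$ and $Dc_j^e$ are integers for $2\le j\le s+1$. The $e$-th power of the
denominator of $c_j$ therefore divides $D<2^e$, so $c_j\in\Z$. Now
\eqref{data} gives $a\in\mathcal A$, a contradiction.

\subsection{The case $a\in\mathcal A$}

Fix integers $c_2,\dots,c_{2s+1}$ which satisfy \eqref{data}. Regard the $k$
numbers $R(h)$ $(h\in\mathcal H)$ as forms in $c_{v-1}$ and $c_v$. Their
linear parts $h^{v-1}(c_{v-1}+hc_v)$ are pairwise nonproportional. If
$\ell\le k$, then $\ell\mid h$, so $R(h)\equiv1\pmod\ell$. If $\ell>k$, then
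$\ell\nmid h$, so for fixed $c_v$ at most $k$ classes $c_{v-1}\bmod\ell$ make
some $R(h)$ divisible by $\ell$. By Lemma \ref{gtz}, we can choose large
$c_{v-1},c_v$ so that all the numbers $r_h=R(h)$ are prime. Since $c_{v-1}$
and $c_v$ are large, these primes are distinct and greater than $K$.

Let $M=\prod_hr_h$, and choose $n_0\in\Z^+$ with $n_0\equiv-h\pmod{r_h}$ for
all $h\in\mathcal H$. The forms
$$L_h(x)=\frac{Mx+n_0+h}{r_h}\qquad(h\in\mathcal H)$$
are admissible. Indeed, if $\ell\nmid M$, then $Mx+n_0$ runs over all classes
modulo $\ell$, while $\mathcal H$ omits at least one class. If $\ell=r_h$,
then $L_h$ is nonconstant modulo $\ell$, and the other forms are never
divisible by $\ell$.

By Lemma \ref{may}, for large $N$ there are $\gg_aN/(\log N)^k$ integers
$x\in[N/2,N)$ such that $L_h(x)$ is prime for all $h$ in some
$I\subseteq\mathcal H$ with $|I|=m$. For such $x$, put $n=Mx+n_0$. Since
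$L_h(x)>r_h$, the equations \eqref{sys} and \eqref{data} hold with $z=n$ and
$y_h=f(n+h)$. Therefore
$$P\big(a,f(n+1),\dots,f(n+K)\big)=0.$$
As $k\le K$, Theorem \ref{thm3} is proved. \qed

\section{Proof of Theorem \ref{thm4}}\label{sec6}

We first recover two large integers $t,u$ from a product of two primes. From
$t$ and $u$ we then recover any number of prescribed primes, and from these
we obtain arbitrary integers.

In this section, $k,\rho,c$ are the constants of Lemma \ref{may} for $m=2$,
and $h_i=i\cdot k!$ $(1\le i\le k)$. Fix pairwise disjoint sets
$\mathcal E_1,\dots,\mathcal E_k$, each consisting of $k^2$ primes greater
than $h_k$. Put $\mathcal E=\mathcal E_1\times\cdots\times\mathcal E_k$.

A \emph{key} is a tuple $\kappa=(h,h',e,e',e'')$ such that, for some
$i\ne i'$,
$$h=h_i,\quad h'=h_{i'},\quad e\in\mathcal E_i,\quad
e',e''\in\mathcal E_{i'},\quad e'\ne e''.$$
There are finitely many keys. A pair $(t,u)$ of positive integers \emph{fits}
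$\kappa$ if
\begin{equation}\label{fit}
p=\frac{t+h}e,\qquad q=\frac{u+h}e,\qquad
p'=\frac{t+h'}{e'},\qquad q'=\frac{u+h'}{e''}
\end{equation}
are primes, $p\ne q$, and $p',q',e',e''$ are distinct.

\begin{lemma}\label{dec}
For every key $\kappa$ there are $Q_\kappa\in\Z^+$ and $\phi$-terms
$U_\kappa(n)$, $V_\kappa(n)$ such that
$$U_\kappa(pq)=Q_\kappa t,\qquad V_\kappa(pq)=Q_\kappa u$$
whenever $(t,u)$ fits $\kappa$ and $p,q$ are given by \eqref{fit}.
\end{lemma}

\begin{proof}
Let $n=pq$ and $n'=(t+h')(u+h')=e'e''p'q'$. The identities
\begin{align*}
t+u&=e(n-\phi(n)+1)-2h,\\
tu&=e^2n-h(t+u)-h^2,\\
n'&=tu+h'(t+u)+h'^2
\end{align*}
express $t+u$, $tu$ and $n'$ as $\phi$-terms in $n$ which depend only on
$\kappa$. Put $b=(e'-1)(e''-1)$. Since $\phi(n')=b(p'-1)(q'-1)$, we have
$$e'e''\phi(n')=b\big(n'-e''(t+h')-e'(u+h')+e'e''\big).$$
So $b(e''t+e'u)$ is a $\phi$-term in $n$. Combining it with $t+u$, we see
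that the same holds for $b(e''-e')t$ and $b(e''-e')u$. Take
$Q_\kappa=b|e''-e'|$.
\end{proof}

\begin{lemma}\label{ext}
Let $J\in\Z^+$. There are a number $r_0$ and, for every key $\kappa$,
$\phi$-terms $F_{\kappa,1}(n),\dots,F_{\kappa,J}(n)$ with the following
property. For any distinct primes $r_1,\dots,r_J>r_0$ there are a key
$\kappa$ and $n\in\Z^+$ such that
$$F_{\kappa,j}(n)=2r_j-2\qquad(1\le j\le J),$$
and all arguments of $\phi$ in these terms are positive.
\end{lemma}

\begin{proof}
Let $\ell_0$ be an integer greater than $3J|\mathcal E|^2+k|\mathcal E|$,
than all $Q_\kappa$, and than all primes in the sets $\mathcal E_i$. Put
$$Q=\ell_0!,\qquad r_0=Q(J+1)h_k.$$
For $1\le j\le J$, define forms in $t,u$ by
$$X_j=Q(t+ju)+1,\qquad Y_j=(Q-1)X_j+Q(u-t),\qquad Z_j=X_j+2Y_j.$$
Their coefficients are positive. The ratios of the coefficient of $u$ to the
coefficient of $t$ are
$$j,\qquad j+\frac{j+1}{Q-2},\qquad j+\frac{2j+2}{2Q-3}.$$
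These are three distinct numbers in $[j,j+1)$. Hence the $3J$ linear parts
are pairwise nonproportional.

Each of these forms is an integer combination of $Qt$, $Qu$ and $1$, and
$Q_\kappa\mid Q$. By Lemma \ref{dec}, there is a $\phi$-term $F_{\kappa,j}$
such that
$$F_{\kappa,j}(pq)=\phi(Z_j)-\phi(X_j)-2\phi(Y_j)$$
whenever $(t,u)$ fits $\kappa$. Suppose further that $X_j=r_jp_1$,
$Y_j=r_jp_2$ and $Z_j=r_jp_3$, where $p_1,p_2,p_3$ are primes other than
$r_j$. Then $p_3=p_1+2p_2$, and so
\begin{equation}\label{out}
F_{\kappa,j}(pq)=(r_j-1)\big((p_3-1)-(p_1-1)-2(p_2-1)\big)=2r_j-2.
\end{equation}
It remains to find $\kappa$ and $(t,u)$ for which all these conditions hold.

Let $M$ be the product of $r_1,\dots,r_J$ and of all primes in the sets
$\mathcal E_i$. Multiplying the linear parts of $X_j,Y_j,Z_j$ by $M/r_j$, we
obtain $3J$ homogeneous forms. Choose $w\ge M$ so large that Lemma
\ref{trans} applies to these forms, with $k,M,\rho$ and $\delta=c/k^2$, and
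that
\begin{equation}\label{tail}
\prod_{\ell>w}\Big(1-\frac k\ell\Big)\Big(1-\frac1\ell\Big)^{-k}\ge\frac12.
\end{equation}
Let $W=\prod_{\ell\le w}\ell$. We claim that there are positive integers
$t_{\mathbf e}$, one for each $\mathbf e=(e_1,\dots,e_k)\in\mathcal E$, with
the following two properties.

(a) Each $(t_{\mathbf e}+h_i)/e_i$ is an integer coprime to $W$.

(b) For $\mathbf e\ne\mathbf e^*$, the values of $X_j/r_j$, $Y_j/r_j$ and
$Z_j/r_j$ at $(t_{\mathbf e},t_{\mathbf e^*})$ are integers coprime to $W$.

By the Chinese remainder theorem, we may treat each prime $\ell\le w$
separately. There are three cases.

{\bf Case 1:} $\ell\le\ell_0$. Then $X_j,Y_j,Z_j\equiv\pm1\pmod\ell$, so (b)
imposes no condition. If $\ell$ is the coordinate $e_i$ of $\mathbf e$, take
$t_{\mathbf e}\equiv\ell-h_i\pmod{\ell^2}$. Since $\ell>h_k$, no other
$t_{\mathbf e}+h_{i'}$ is divisible by $\ell$. Otherwise, take
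$t_{\mathbf e}$ outside the classes $-h_1,\dots,-h_k$, which do not cover all
classes modulo $\ell$.

{\bf Case 2:} $\ell>\ell_0$ and $\ell\notin\{r_1,\dots,r_J\}$. Then
$\ell\nmid 2Q$, and $t+ju$ and $u-t$ are linearly independent modulo $\ell$.
So $X_j,Y_j,Z_j$ are nonconstant modulo $\ell$. The vector
$(t_{\mathbf e})_{\mathbf e\in\mathcal E}$ modulo $\ell$ has to avoid at most
$3J|\mathcal E|^2+k|\mathcal E|<\ell$ affine hyperplanes, which is possible.

{\bf Case 3:} $\ell=r_j$. Choose $t_0$ with $Q(j+1)t_0\equiv-1\pmod\ell$, and
take $t_{\mathbf e}\equiv t_0+\ell s_{\mathbf e}\pmod{\ell^2}$. At each point
$(t_{\mathbf e},t_{\mathbf e^*})$ we then have
$X_j\equiv Y_j\equiv Z_j\equiv0\pmod\ell$. For $j'\ne j$ we have
$$(j+1)X_{j'}\equiv j-j',\qquad Y_{j'}\equiv(Q-1)X_{j'},\qquad
Z_{j'}\equiv(2Q-1)X_{j'}\pmod\ell.$$
Also $Q(j+1)(t_{\mathbf e}+h_i)\equiv Q(j+1)h_i-1\pmod\ell$. Since
$\ell>r_0$, none of $X_{j'},Y_{j'},Z_{j'}$ and $t_{\mathbf e}+h_i$ is
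divisible by $\ell$. Finally, we need $X_j,Y_j,Z_j$ to be indivisible by
$\ell^2$. This excludes at most $3|\mathcal E|^2<\ell$ affine hyperplanes for
the vector $(s_{\mathbf e})$ modulo $\ell$. The claim follows.

For $\mathbf e\in\mathcal E$, put
$$L_{\mathbf e,i}(x)=\frac{WMx+t_{\mathbf e}+h_i}{e_i}\qquad(1\le i\le k).$$
By (a), these forms are an $(M,w)$-family, because the determinants in the
definition equal $M(h_{i'}-h_i)/(e_ie_{i'})$. They are admissible, and by
\eqref{tail} their singular series is at least $\frac12(W/\phi(W))^k$.

Let $N$ be large. By Lemma \ref{may} and the pigeonhole principle, we can
assign to each $\mathbf e$ a pair $i<i'$ and a set $A_{\mathbf e}$ which is
$(\rho,\delta)$-large for this family, such that $L_{\mathbf e,i}(x)$ and
$L_{\mathbf e,i'}(x)$ are prime for all $x\in A_{\mathbf e}$.

Some pair $(i,i')$ is assigned to more than $|\mathcal E|/k^2$ vectors. If
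$e_{i'}$ were determined by $e_i$ among these vectors, then there would be at
most $|\mathcal E|/k^2$ of them. So two of them, say $\mathbf e$ and
$\mathbf e^*$, satisfy $e_i=e_i^*$ and $e_{i'}\ne e_{i'}^*$. Thus
$$\kappa=(h_i,h_{i'},e_i,e_{i'},e_{i'}^*)$$
is a key. For $(x,y)\in A_{\mathbf e}\times A_{\mathbf e^*}$, put
$$t=WMx+t_{\mathbf e},\qquad u=WMy+t_{\mathbf e^*}.$$
The four numbers \eqref{fit} are then primes greater than $W$. By (b), the
$3J$ numbers $X_j/r_j$, $Y_j/r_j$, $Z_j/r_j$ have the shape
$W\lambda(x,y)+g$ considered in Lemma \ref{trans}. Hence, for at least
$N^{3/2}$ pairs $(x,y)$, they too are all primes greater than $W$. At most
$2N$ pairs have $p=q$ or $p'=q'$. For any of the remaining pairs, $(t,u)$
fits $\kappa$ and \eqref{out} holds for every $j$. The arguments of $\phi$
which occur are $n$, $n'$, $X_j$, $Y_j$ and $Z_j$, and all of them are
positive.
\end{proof}

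\begin{lemma}\label{theta}
There is a $\phi$-term $\Theta(v_1,\dots,v_{12})$ such that every integer can
be written as $\Theta(2r_1-2,\dots,2r_{12}-2)$, with distinct primes
$r_1,\dots,r_{12}$ exceeding any given bound and with all arguments of $\phi$
positive.
\end{lemma}

\begin{proof}
Put $z_i=v_{4i+1}+v_{4i+2}-v_{4i+3}-v_{4i+4}$ for $i=0,1,2$, and
$$\Theta=z_0+\phi(1+z_1)+2\phi(1+z_2).$$
For $z_1,z_2\in\{0,4\}$, the sum of the last two terms takes the values
$3,6,9,12$, which represent all classes modulo $4$. So it suffices to write
each multiple $z$ of $4$ as $2(r_1+r_2-r_3-r_4)$ with arbitrarily large
distinct primes. For this, apply Lemma \ref{gtz} to
$$r_1=x+y,\qquad r_2=x+2y,\qquad r_3=x,\qquad r_4=x+3y-z/2.$$
At $y=0$ their product is $x^3(x-z/2)$, which has no fixed prime divisor
because $z/2$ is even.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm4}]
Let $\kappa_1,\dots,\kappa_H$ be all the keys. Their number does not depend
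on the parameter $J$ of Lemma \ref{ext}, so we may apply that lemma with
$J=24H$. Split $\{1,\dots,J\}$ into $H$ blocks of $24$ indices. For
$1\le i\le H$, let $S^{(i)}$ be $\Theta$ applied to the terms
$F_{\kappa_i,j}$ with $j$ in the first half of the $i$-th block. Define
$T^{(i)}$ in the same way from the second half.

Suppose that no pair $(S^{(i)},T^{(i)})$ has the property stated in Theorem
\ref{thm4}. For each $i$, choose a point $(x_i,y_i)\in\Z^2$ at which the
property fails. By Lemma \ref{theta}, there are distinct primes
$r_1,\dots,r_J>r_0$ such that, for every $i$, the numbers $2r_j-2$ in the two
halves of the $i$-th block have $\Theta$-values $x_i$ and $y_i$. Lemma
\ref{ext} now gives an index $i$ and $n\in\Z^+$ such that
$$S^{(i)}(n)=x_i,\qquad T^{(i)}(n)=y_i,$$
with all arguments of $\phi$ positive. This contradicts the choice of
$(x_i,y_i)$. Theorem \ref{thm4} is proved, and with it Theorem \ref{thm2}.
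\end{proof}

\begin{remark}
The polynomial $P$ of Section \ref{sec5} can be computed from $E$ and $g$ by
elimination. The proof of Theorem \ref{thm4} gives an explicit finite list of
pairs $(S,T)$ of which at least one works, but it does not say which one.
This does not affect undecidability, since the same pair serves for all
$\mathcal A$ and all $a$.
\end{remark}

\end{document}
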